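# Roth's bounds for Euclidean configuration spaces by counting fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Roth's bounds for the sectional category of the covering $F(\mathbb R^n,k)\to B(\mathbb R^n,k)$ and the Lusternik–Schnirelmann category of its base, in Karasev's stronger form for all primes. The lower bound comes from counting the fixed points of a bounded self-map of a vector space. The upper bound comes from rounding to a shifted grid. Neither argument uses a cell decomposition or cohomology. We also give short proofs of the other theorems of Roth's paper.

## 1. Introduction

Let $F=F(\mathbb R^n,k)$ be the space of $k$-tuples of distinct points of $\mathbb R^n$. The symmetric group $\Sigma_k$ acts on tuples by $(\sigma x)_{\sigma(i)}=x_i$. Put $B=B(\mathbb R^n,k)=F/\Sigma_k$, and let $\pi\colon F\to B$ be the covering map.

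The *category* $\operatorname{cat}X$ is the least $m$ such that $X$ is covered by $m+1$ open sets, each contractible in $X$. The *sectional category* $\operatorname{secat}\pi$ is the least $m$ such that $B$ is covered by $m+1$ open sets, each admitting a continuous section of $\pi$. Let $D_p(k)$ be the sum of the base-$p$ digits of $k$.

**Theorem 1.** *For all $n,k\ge1$ and every prime $p$,*
$$
(k-D_p(k))(n-1)\ \le\ \operatorname{secat}\pi\ \le\ \operatorname{cat}B\ \le\ (k-1)(n-1).
$$
*In particular, $\operatorname{secat}\pi=\operatorname{cat}B=(k-1)(n-1)$ when $k$ is a prime power.*

The case $p=2$ is Roth's main estimate [Ro, Theorem 1.4]. The last sentence contains the cases in which [Ro, Theorem 1.5] determines both invariants: $k$ a power of $2$; $k=3$; and $k$ prime with $n$ odd. All remaining assertions of Roth's four theorems are proved in Section 4.

### Previous proofs

Vassiliev [Va] proved the lower bound for $n=2$, building on Fuks [Fu]. Roth's proof uses Vassiliev's cell decomposition of the one-point compactification of $B$, the resulting computation of mod $2$ cohomology, and category weight. For odd primes it also uses cohomology computations of F. Cohen.

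Karasev [Ka] proved the lower bound for all $n$ and $p$. His proof uses the same cells, twisted Poincaré duality, an Euler class, and a reduction to prime powers. The prime power step was reworked by Karasev, Hubard and Aronov [KHA], using cellular homology with twisted coefficients. Blagojević and Ziegler [BZ] treated it using a compact cell model and equivariant obstruction theory. Their model also gives the upper bound; see [BLZ, Theorem 8.4].

There are shorter routes in two special cases.

* For $k$ a power of $2$, one can embed $(S^{n-1})^{k-1}$ in $F$, equivariantly for a Sylow $2$-subgroup of $\Sigma_k$, and prove a Borsuk–Ulam theorem for this iterated wreath product action (Hung [Hu], Gromov [Gr]; see [KHA, §5]). Products of such manifolds handle $p=2$ for general $k$. This does not give Roth's odd prime cases.
* For $k$ prime, a covering argument of Karasev and Volovikov [KV] reduces the lower bound to the Borsuk–Ulam theorem for $\mathbb Z/k$.

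### What is new

The inequalities are known; the contribution is the proof. Its main ingredient, which I have not seen used for this purpose, is the explicit map (1) below. It turns the lower bound into a single count of fixed points in a vector space, for all $n$, $k$ and $p$ at once. No cell structure, Sylow subgroup, Borsuk–Ulam theorem or reduction to prime powers is needed. For the upper bound we write down the open sets and their contractions.

Several ideas are borrowed. The role of shuffles and binomial coefficients goes back to [Fu, Va], and (1) can be viewed as a substitute for a top cell of the model in [BZ]. The formula was suggested by Viennot's heaps of pieces [Vi]. The map (2) is Schwarz's map to a join [Sc], followed by a generic linear map. Counting a degree modulo $p$ by symmetry is standard (see, for example, [AK]), as are shifted grids in dimension theory [Os].

### Tools

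Besides smooth partitions of unity and homotopy lifting, the proof of Theorem 1 uses two textbook facts.

**(S) Parametric Sard theorem** [GP, Ch. 2, §3]. If $H\colon\mathbb R^a\times\mathbb R^b\to\mathbb R^a$ is a smooth submersion, then $0$ is a regular value of $H(\cdot,v)$ for almost every $v$.

**(I) Index sum** [Mi, §6]. Let $g\colon\mathbb R^a\to\mathbb R^a$ be smooth and bounded, with $\det(I-g'(y))\ne0$ at every fixed point $y$. Then $g$ has finitely many fixed points, and their *indices* $\operatorname{sign}\det(I-g'(y))$ add up to $1$.

Fact (I) is the Poincaré–Hopf theorem for the vector field $y-g(y)$, which points outward on the boundary of a large ball.

## 2. The lower bound

Put $d=n-1$ and $D=D_p(k)$. We may assume $d\ge1$. Let $V=(\mathbb R^d)^k$, with the norm $\|y\|=\max_i|y_i|$.

### Stacking points

Fix a smooth function $\beta\colon\mathbb R^d\to[0,1]$ with $\beta(0)=1$ and $\beta(z)=0$ for $|z|\ge1$. For $y\in V$, raise each point $y_i$ to a height that counts the earlier points near it:
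$$
c(y)_i=(y_i,h_i(y))\in\mathbb R^d\times\mathbb R,
\qquad
h_i(y)=\sum_{j<i}\beta(y_i-y_j). \tag{1}
$$
If $j<i$ and $y_j=y_i$, then $h_i(y)\ge h_j(y)+1$. So the raised points are distinct, and $c\colon V\to F$ is a smooth map.

The map $c$ is not equivariant, but it commutes with permutations that keep nearby points in order. To make this precise, join indices $i$ and $j$ when $|y_i-y_j|\le1$. Call the components of this graph the *clusters* of $y$. A *shuffle of $y$* is a permutation $\sigma\in\Sigma_k$ that is increasing on each cluster.

**Lemma 2.** *If $\sigma$ is a shuffle of $y$, then $c(\sigma z)=\sigma c(z)$ for all $z$ near $y$.*

*Proof.* We have
$$
h_{\sigma(i)}(\sigma z)=\sum_{j:\ \sigma(j)<\sigma(i)}\beta(z_i-z_j).
$$
For $z$ near $y$, the number $\beta(z_i-z_j)$ vanishes unless $i$ and $j$ lie in the same cluster of $y$. In that case $\sigma(j)<\sigma(i)$ is equivalent to $j<i$. So the sum equals $h_i(z)$. ∎

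Write $y\sim\sigma y$ when $\sigma$ is a shuffle of $y$. This is an equivalence relation, because $\sigma$ carries the clusters of $y$ to those of $\sigma y$, and inverses and composites of increasing bijections are increasing.

**Lemma 3.** *If $y$ has more than $D$ clusters, then the size of its equivalence class is divisible by $p$.*

*Proof.* Let the clusters have sizes $k_1,\dots,k_r$. A shuffle is determined by the sets of positions to which it sends the clusters. Different choices give different tuples, since entries from different clusters are different. So the class has $k!/(k_1!\cdots k_r!)$ elements. This number is the coefficient of $t_1^{k_1}\cdots t_r^{k_r}$ in $(t_1+\dots+t_r)^k$.

Write $k=q_1+\dots+q_D$ with each $q_a$ a power of $p$. Then
$$
(t_1+\dots+t_r)^k\equiv\prod_{a=1}^D\bigl(t_1^{q_a}+\dots+t_r^{q_a}\bigr)\pmod p.
$$
No monomial on the right involves more than $D$ variables, and $r>D$. ∎

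### Proof of the lower bound

Suppose that open sets $U_0,\dots,U_m$ cover $B$ and admit sections $s_j\colon U_j\to F$, where $m<(k-D)d$. We construct a bounded self-map of $V$ whose fixed point indices add up to a multiple of $p$.

**Step 1: an equivariant map $F\to V$.** For $x\in\pi^{-1}(U_j)$, define $\tau_j(x)\in\Sigma_k$ by $x=\tau_j(x)\,s_j(\pi x)$. Then $\tau_j$ is locally constant, and $\tau_j(\sigma x)=\sigma\tau_j(x)$. Choose a smooth partition of unity $(\varphi_j)$ on $B$ with $\operatorname{supp}\varphi_j\subset U_j$. For $v=(v_0,\dots,v_m)\in V^{m+1}$, put
$$
f_v(x)=\sum_{j=0}^m\varphi_j(\pi x)\,\tau_j(x)v_j, \tag{2}
$$
where the $j$th term is zero outside $\pi^{-1}(U_j)$. The map $f_v$ is smooth and equivariant. Its image lies in the compact set
$$
K_v=\bigcup_{\sigma_0,\dots,\sigma_m\in\Sigma_k}\operatorname{conv}\{\sigma_0v_0,\dots,\sigma_mv_m\}.
$$

**Step 2: making every value have more than $D$ clusters.** Let $\Delta\subset V$ be the set of tuples with at most $D$ distinct entries. It is a finite union of linear subspaces $L$, each of codimension $(k-D)d\ge m+1$.

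Choose $v_0,\dots,v_m$ in turn so that $\sigma_0v_0,\dots,\sigma_mv_m$ are linearly independent modulo $L$, for every $L$ and all $\sigma_0,\dots,\sigma_m$. This is possible because each $v_j$ need only avoid finitely many proper subspaces. Then $K_v$ misses $\Delta$, so it has positive distance from $\Delta$. Multiplying $v$ by a large constant, we see that the open set
$$
\Omega=\{v\in V^{m+1}:\operatorname{dist}(K_v,\Delta)>k\}
$$
is nonempty.

For $v\in\Omega$, every $y\in K_v$ has more than $D$ clusters. Otherwise, collapsing each cluster onto one of its points would give a tuple in $\Delta$ at distance at most $k-1$ from $y$.

**Step 3: making the fixed points nondegenerate.** The map $(y,v)\mapsto y-f_v(c(y))$ is a submersion $V\times V^{m+1}\to V$. Indeed, at $x=c(y)$ some $\varphi_j(\pi x)$ is positive, and the derivative with respect to that $v_j$ is the invertible map $-\varphi_j(\pi x)\tau_j(x)$. By (S), we can choose $v\in\Omega$ such that the bounded smooth map
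$$
g=f_v\circ c\colon V\to V
$$
satisfies $\det(I-g'(y))\neq0$ at every fixed point.

**Step 4: counting.** Let $y$ be a fixed point of $g$, and let $\sigma$ be a shuffle of $y$. By Lemma 2 and the equivariance of $f_v$, we have $g(\sigma z)=\sigma g(z)$ for $z$ near $y$. So $\sigma y$ is also a fixed point. It has the same index as $y$, because
$$
I-g'(\sigma y)=\sigma\,(I-g'(y))\,\sigma^{-1}.
$$
Thus the fixed point set is a union of equivalence classes, and the index is constant on each class.

Every fixed point lies in $K_v$. By Step 2 and Lemma 3, each of these classes has size divisible by $p$. Hence the sum of the indices is divisible by $p$. By (I) the sum is $1$, a contradiction. Therefore $\operatorname{secat}\pi\ge(k-D)d$. ∎

## 3. The upper bounds

By homotopy lifting, $\pi$ has a section over every set contractible in $B$. Hence $\operatorname{secat}\pi\le\operatorname{cat}B$.

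It remains to bound $\operatorname{cat}B$. We may assume $k\ge2$, since $B=F=\mathbb R^n$ for $k=1$. The space $B$ is path-connected, and a locally constant map into a path-connected space is null-homotopic. So it suffices to cover $B$ by $(k-1)(n-1)+1$ open sets whose inclusions are homotopic to locally constant maps.

**Normalization.** Write $x_i^a$ for the $a$th coordinate of $x_i$. Define $\hat x\in F$ by
$$
\hat x_i^a=\frac{x_i^a-\min_jx_j^a}{\min_{j\ne l}\|x_j-x_l\|_\infty}.
$$
The straight-line homotopy from $x$ to $\hat x$ is equivariant. It stays in $F$, since at each time it applies the same positive dilation and translation to all points. Any two points of $\hat x$ differ by at least $1$ in some coordinate.

**The cover.** Fix an integer $e$ with $0\le e\le n-1$. For $0<t<1$, consider the invariant open set
$$
O_t=\{x\in F:\ \hat x_i^a-t\notin\mathbb Z\ \text{ for all } i\le k,\ a\le e\}. \tag{3}
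$$
Of the $ke$ numbers $\hat x_i^a$ with $a\le e$, at least $e$ are zero and so rule out no $t$. Each of the others rules out at most one $t$. Hence **any $(k-1)e+1$ distinct values of $t$ give a cover of $F$.**

**The contraction.** Take $e=n-1$. For $x\in O_t$, define the *column* of the $i$th point to be
$$
b_i=\bigl(\lfloor\hat x_i^a-t\rfloor\bigr)_{a\le n-1}\in\mathbb Z^{n-1}.
$$
Two points of $\hat x$ in the same column differ by less than $1$ in each of the first $n-1$ coordinates, so their last coordinates are different. Let $\rho_i$ be the number of points in the column of $\hat x_i$ with smaller last coordinate. Both $b_i$ and $\rho_i$ are locally constant on $O_t$.

Move each $\hat x_i$ linearly to $(b_i,\rho_i)$. No collision occurs:

* If $b_i^a<b_j^a$ for some $a$, then $\hat x_i^a<\hat x_j^a$, so the $a$th coordinates stay in strict order.
* If $b_i=b_j$ with $i\ne j$, then the last coordinates stay in strict order.

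The homotopy from $x$ through $\hat x$ to $(b_i,\rho_i)_{i\le k}$ is equivariant and ends at a locally constant map. It therefore descends to $B$ and shows that the open set $\pi(O_t)$ is contractible in $B$. Hence $\operatorname{cat}B\le(k-1)(n-1)$, which completes the proof of Theorem 1. ∎

## 4. Roth's other results

This section is not needed for Theorem 1. The next statement consists of [Ro, Theorem 1.2] and the remaining assertion of [Ro, Theorem 1.5]. A different explicit cover of $F$, obtained by thickening strata, is due to Mas-Ku and Torres-Giese [MT].

**Theorem 4.** *For $n\ge2$, $\operatorname{cat}F(\mathbb R^n,k)=k-1$. Moreover, $\operatorname{cat}F(\mathbb R,k)=k!-1$ and $\operatorname{cat}B(\mathbb R^2,k)=k-1$.*

*Proof.* Assume $k\ge2$. First let $n\ge2$, so that $F$ is path-connected. Cover $F$ by $k$ of the sets (3), with $e=1$.

On $O_t$, normalize and put $b_i=\lfloor\hat x_i^1-t\rfloor$. Move the first coordinate of $\hat x_i$ linearly to $kb_i+i$. Points with different $b_i$ keep their order in this coordinate, and points with equal $b_i$ differ in another coordinate. So no collision occurs. The first coordinates are now distinct, and we can shrink all the other coordinates to $0$. The resulting map is locally constant, so $\operatorname{cat}F\le k-1$.

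For the reverse inequality, let $T=(S^{n-1})^{k-1}$. The map
$$
F\to T,\qquad x\mapsto\left(\frac{x_i-x_k}{|x_i-x_k|}\right)_{i<k},
$$
has the section $u\mapsto(u_1,2u_2,\dots,(k-1)u_{k-1},0)$. So it embeds the ring $H^*(T;\mathbb Z)$ in $H^*(F;\mathbb Z)$. The latter therefore contains a nonzero product of $k-1$ classes of positive degree. Such a product forces $\operatorname{cat}F\ge k-1$, by the standard cup-length bound [CLOT, Ch. 1].

Lifting a contraction of an open set $U\subset B$ deforms $\pi^{-1}(U)$ into a finite fibre. So $\pi^{-1}(U)$ is contractible in $F$, and $\operatorname{cat}B\ge\operatorname{cat}F=k-1$. For $n=2$ this matches the upper bound in Theorem 1.

Finally, $F(\mathbb R,k)$ has $k!$ components, all open and convex, and a set contractible in it lies in one component. So its category is $k!-1$. ∎

For $1\le\ell\le\infty$, let $\iota\colon B\to B'=B(\mathbb R^{n+\ell},k)$ be the inclusion. Let $\operatorname{cat}\iota$ be the least $m$ such that $B$ is covered by $m+1$ open sets on which $\iota$ is null-homotopic. Let $\operatorname{cat}_{B'}B$ be the least $m$ such that $B$ is covered by $m+1$ sets that are open and contractible in $B'$. The last result is [Ro, Theorem 1.1], and its proof is a condensed form of Roth's.

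**Theorem 5.** $\operatorname{secat}\pi=\operatorname{cat}\iota=\operatorname{cat}_{B'}B$.

*Proof.* The covering $\pi$ is the pullback along $\iota$ of the corresponding covering of $B'$. So homotopy lifting gives $\operatorname{secat}\pi\le\operatorname{cat}\iota$. Intersecting open sets with $B$ gives $\operatorname{cat}\iota\le\operatorname{cat}_{B'}B$.

Now let $U\subset B$ be open with a section. Let $U'\subset B'$ consist of the configurations in $\mathbb R^n\times\mathbb R^\ell$ that project bijectively onto a configuration in $U$. This set is open and contains $U$. The section labels the points of each configuration in $U'$ continuously as $(x_1,w_1),\dots,(x_k,w_k)$, with the $x_i$ distinct. Move each $w_i$ linearly to $(i,0,0,\dots)$, and then move each $x_i$ linearly to $0$. This contracts $U'$ in $B'$. Hence $\operatorname{cat}_{B'}B\le\operatorname{secat}\pi$. ∎

## References

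[AK] S. Avvakumov and S. Kudrya, *Vanishing of all equivariant obstructions and the mapping degree*, arXiv:1910.12628.

[BLZ] P. V. M. Blagojević, W. Lück and G. M. Ziegler, *Equivariant topology of configuration spaces*, J. Topol. 8 (2015); arXiv:1207.2852.

[BZ] P. V. M. Blagojević and G. M. Ziegler, *Convex equipartitions via equivariant obstruction theory*, Israel J. Math. 200 (2014); arXiv:1202.5504.

[CLOT] O. Cornea, G. Lupton, J. Oprea and D. Tanré, *Lusternik–Schnirelmann Category*, Amer. Math. Soc., 2003.

[Fu] D. B. Fuks, *Cohomology of the braid group mod 2*, Funct. Anal. Appl. 4 (1970).

[GP] V. Guillemin and A. Pollack, *Differential Topology*, Prentice-Hall, 1974.

[Gr] M. Gromov, *Isoperimetry of waists and concentration of maps*, Geom. Funct. Anal. 13 (2003).

[Hu] N. H. V. Hung, *The mod 2 equivariant cohomology algebras of configuration spaces*, Pacific J. Math. 143 (1990).

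[Ka] R. N. Karasev, *The genus and the category of configuration spaces*, Topology Appl. 156 (2009); arXiv:0905.0555.

[KHA] R. Karasev, A. Hubard and B. Aronov, *Convex equipartitions: the spicy chicken theorem*, Geom. Dedicata 170 (2014); arXiv:1306.2741.

[KV] R. N. Karasev and A. Yu. Volovikov, *Configuration-like spaces and coincidences of maps on orbits*, Algebr. Geom. Topol. 11 (2011), 1033–1052.

[Mi] J. Milnor, *Topology from the Differentiable Viewpoint*, University Press of Virginia, 1965.

[MT] H. Mas-Ku and E. Torres-Giese, *Motion planning algorithms for configuration spaces*, arXiv:1404.6310.

[Os] P. A. Ostrand, *Dimension of metric spaces and Hilbert's problem 13*, Bull. Amer. Math. Soc. 71 (1965).

[Ro] F. Roth, *On the category of Euclidean configuration spaces and associated fibrations*, Geom. Topol. Monogr. 13 (2008), 447–461; arXiv:0904.1013.

[Sc] A. S. Schwarz, *The genus of a fiber space*, Amer. Math. Soc. Transl. (2) 55 (1966).

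[Va] V. A. Vassiliev, *Braid group cohomologies and algorithm complexity*, Funct. Anal. Appl. 22 (1988).

[Vi] G. X. Viennot, *Heaps of pieces, I*, in Lecture Notes in Math. 1234, Springer, 1986.
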